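# Berry–Esseen bounds of Lyapunov type for Poisson functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Berry–Esseen bound for general Poisson functionals that is linear in truncated third moments built from the first two difference operators. In the usual stabilizing setting it gives the rate $n^{-1/2}$ under three moments, where the known general bounds need four. Under $2+\delta$ moments it gives the classical rate $n^{-\delta/2}$ in place of Trauthwein's $n^{-\delta/(2+\delta)}$. We also show that the three terms of the Last–Peccati–Schulte Wasserstein bound already control the Kolmogorov distance. A counterexample shows that the analogous statement for the first-order Wasserstein bound is false.

## 1. Introduction

### 1.1 Notation

Let $\eta$ be a Poisson process, without loss of generality proper, on a $\sigma$-finite measure space $(\mathbb X,\lambda)$. We write $dx$ for $\lambda(dx)$. For $F=F(\eta)$ put $D_xF=F(\eta+\delta_x)-F(\eta)$ and $D^2_{x,y}=D_yD_x$. Let $\mathbb D$ be the set of $F\in L^2$ with $E\int(D_xF)^2dx<\infty$. We write $d_K(F)$ and $d_W(F)$ for the Kolmogorov and 1-Wasserstein distances from $F$ to the standard normal law, and $\Phi=1-\bar\Phi$ for the normal distribution function.

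Throughout, $F\in\mathbb D$ is centred. An *integrand* for $F$ is a measurable $u_x=u(\eta,x)$ in $L^2(P\otimes\lambda)$ such that
$$E[FZ]=E\int u_x\,D_xZ\,dx\qquad\text{for all }Z\in\mathbb D. \tag{1}$$
The *canonical* integrand is $u=-DL^{-1}F$, where $L$ is the Ornstein–Uhlenbeck generator. We set
$$G=\int u_x\,D_xF\,dx,$$
so that $EG=EF^2$. For $r\ge2$ let $a_r(x)=\|D_xF\|_r$ and $b_r(x,y)=\|D^2_{x,y}F\|_r$, and put
$$A_r=\int a_r(x)^r\,dx,\qquad B_r=\int\Big(\int b_r(x,y)\big(a_r(x)+b_r(x,y)\big)dx\Big)^{r/2}dy .$$

### 1.2 Known results

In this subsection $EF^2=1$, $u$ is canonical, and $\lesssim$ hides absolute constants.

**First-order bounds.** Peccati, Solé, Taqqu and Utzet [PSTU] proved
$$d_W(F)\le E|1-G|+E\int|u_x|(D_xF)^2dx. \tag{2}$$
Improving on Schulte [S], Eichelsbacher and Thäle [ET, Theorem 3.1] proved
$$d_K(F)\le E|1-G|+E\int\Big(\tfrac{\sqrt{2\pi}}8+\tfrac{|F|}2\Big)|u_x|(D_xF)^2dx+\sup_zE\int|u_x|\,D_xF\,D_x\mathbf 1(F>z)\,dx. \tag{3}$$
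Under additional integrability conditions, Lachièze-Rey, Peccati and Yang [LRPY, Theorem 1.12] replaced everything after $E|1-G|$ by twice the $L^1$ norm of the Skorohod integral of $|u|DF$. They used an idea of Shao and Zhang [SZ].

**Second-order bounds.** Last, Peccati and Schulte [LPS] proved $d_W(F)\le\gamma_1+\gamma_2+\gamma_3$, where $\gamma_3=A_3$ and
$$\gamma_1=2\Big(\iiint\|D_{x}F\,D_{x'}F\|_2\,\|D^2_{x,y}F\,D^2_{x',y}F\|_2\,dx\,dx'dy\Big)^{1/2},$$
$$\gamma_2=\Big(\iiint\|D^2_{x,y}F\,D^2_{x',y}F\|_2^2\,dx\,dx'dy\Big)^{1/2}.$$
Their Kolmogorov bound has three further terms.

For $2<r\le4$ and $2<q\le3$, Trauthwein [T, Theorem 3.4] proved
$$d_W(F)\lesssim B_r^{2/r}+A_q,\qquad d_K(F)\lesssim(A_r+B_r+M_r)^{2/r}+\gamma_7. \tag{4}$$
Here $M_r=\iint\big(b_r(x,y)^r+a_r(x)^{r/2}b_r(x,y)^{r/2}\big)dx\,dy$, and $\gamma_7\ge0$ is another mixed term. In 2026 Trauthwein and Yukich [TY, Theorem 2.1] removed $\gamma_7$ when $r=4$:
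$$d_K(F)\lesssim(A_4+B_4+M_4)^{1/2}. \tag{5}$$

To my knowledge, (4) and (5) are the best general bounds of this kind. In typical applications with volume and variance of order $n$, $r$ moments give the rate $n^{2/r-1}$. Whether this speed is optimal for $r<4$ is left open in [T, Section 1.2].

### 1.3 New results

Put $\Theta(t)=|t|\wedge t^2$ and $\varphi(t)=t^2\wedge|t|^3$. For an integrand $u$, define
$$\beta=E\int|u_x|\,\Theta(D_xF)\,dx,$$
$$\Gamma_y=\int\Big(|u_x||D^2_{x,y}F|+|D_yu_x||D_xF|+|D_yu_x||D^2_{x,y}F|\Big)dx .$$

**Theorem A.** *There is an absolute constant $C$ with the following property. If $F\in\mathbb D$, $EF=0$, $EF^2=1$, and $u$ is any integrand for $F$, then*
$$d_K(F)+d_W(F)\le C\Lambda,\qquad \Lambda:=E\int\Big(\varphi(D_xF)+\varphi(u_x)+\varphi\big(\sqrt{\Gamma_x}\big)\Big)dx. \tag{6}$$
*In particular, for every $2<r\le3$,*
$$d_K(F)+d_W(F)\le 2C\,(A_r+B_r). \tag{7}$$

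Compared with the Kolmogorov bound in (4), the exponent $2/r$ becomes $1$, and the terms $M_r$ and $\gamma_7$ disappear.

For example, suppose that $\lambda(\mathbb X)=n$ and that $F$ is the standardization of a functional $H\in L^2$. Suppose also that, for a fixed $K$,
$$\operatorname{Var}H\ge n/K,\qquad \sup_x\|D_xH\|_r\le K,\qquad\sup_y\int\big(\|D^2_{x,y}H\|_r+\|D^2_{x,y}H\|_r^2\big)dx\le K .$$
Then $A_r+B_r=O(n^{1-r/2})$. If these conditions hold for some $r>3$, they also hold for $r=3$. The resulting rates compare as follows.

| Moments | Typical rate from (4) | Rate from (7) |
|---|---|---|
| $r=2+\delta<3$ | $n^{-\delta/(2+\delta)}$ | $n^{-\delta/2}$ |
| $r=3$ | $n^{-1/3}$ | $n^{-1/2}$ |
| $3<r<4$ | $n^{2/r-1}$ | $n^{-1/2}$ |

So the speed $n^{2/r-1}$ is not optimal. Section 6 shows that the order of (7) is sharp. It also shows that (7) can be smaller than the *exact* right-hand side of (3) by a power of $n$.

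The second result replaces the indicator term and the factor $|F|$ in (3) by a fluctuation term of the same nature as $E|1-G|$. For Lipschitz $\psi$ with $\psi(0)=0$, put
$$R(\psi)=\int|u_x|\,\psi(D_xF)\,dx,\qquad V_p=\sup_{\operatorname{Lip}(\psi)\le1,\ \psi(0)=0}\|R(\psi)-ER(\psi)\|_p .$$

**Theorem B.** *Let $F\in\mathbb D$ be centred, let $u$ be an integrand for $F$, and let $1<p\le2$ and $p'=p/(p-1)$. Then*
$$d_K(F)\le1.4\,E|1-G|+5.6\,\beta+6.2\,p'\,V_p .$$

**Corollary C.** *If $F\in\mathbb D$, $EF=0$ and $EF^2=1$, then*
$$d_K(F)\le11\gamma_1+7\gamma_2+6\min\big(\gamma_3,A_4^{1/2}\big). \tag{8}$$
*Moreover, for $2<r\le4$ and $2<q\le3$,*
$$d_K(F)\le\frac{21r}{r-2}\,B_r^{2/r}+6A_q. \tag{9}$$
*If $r\ge3$, then $A_q$ may be replaced by $A_r^{2/r}$ in (9).*

Thus, up to constants, the Wasserstein bounds of [LPS] and (4) are also Kolmogorov bounds, and $M_4$ can be deleted from (5).

These improvements concern orders of magnitude and moment assumptions. Our numerical constants are larger than the earlier ones, and we do not claim that our bounds are smaller than (3) for every individual $F$.

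## 2. Preliminaries

We use the following standard facts.

**Mehler's formula** ([LPS, Section 3]; [LP, Chapter 20]). Keep each point of $\eta$ independently with probability $s$, and add an independent Poisson process of intensity $(1-s)\lambda$. Call the result $\eta'$ if $s$ is uniform on $[0,1]$, and $\eta''$ if $s$ has density $2s$. Both have the law of $\eta$. The canonical integrand satisfies (1), $E\int u_x^2dx\le EF^2$, and
$$u_x=E[D_xF(\eta')\mid\eta],\qquad D_yu_x=\tfrac12E[D^2_{x,y}F(\eta'')\mid\eta]. \tag{10}$$
Consequently, for $Y,Z\in\mathbb D$,
$$\operatorname{Cov}(Y,Z)=E\int D_xY(\eta)\,D_xZ(\eta')\,dx. \tag{11}$$

**The $p$-Poincaré inequality** [T]. For $Z\in L^1$ and $1\le p\le2$,
$$E|Z-EZ|^p\le2^{2-p}\,E\int|D_xZ|^pdx. \tag{12}$$

We also need a truncated variant.

**Lemma 1.** *For $Z\in L^1$ we have $E\,\Theta(Z-EZ)\le4E\int\Theta(D_xZ)\,dx$.*

*Proof.* Assume the right side is finite. First let $Z$ be bounded, so that $Z\in\mathbb D$. Let $Y$ be $Z-EZ$ clipped to $[-1,1]$. Then $E\,\Theta(Z-EZ)=\operatorname{Cov}(Y,Z)$ and $|D_xY|\le2\wedge|D_xZ|$. The claim follows from (11) and the inequality $s(2\wedge t)\le2\Theta(s)+2\Theta(t)$ for $s,t\ge0$.

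In general, clip $Z$ to $[-K,K]$. This does not increase $|D_xZ|$. Let $K\to\infty$ and use Fatou's lemma. ∎

**Lemma 2.** *We have $|D_yG|\le\Gamma_y$. If finitely many Lipschitz functions $\psi_k$ satisfy $\psi_k(0)=0$ and $\sum_k|\psi_k'|\le\ell$ a.e., then $\sum_k|D_yR(\psi_k)|\le\ell\,\Gamma_y$.*

*Proof.* The integrals defining $G$ and $R(\psi_k)$ converge absolutely a.s. By the Mecke formula they also do so at $\eta+\delta_y$, for $P\otimes\lambda$-almost all $(\eta,y)$. So $D_y$ may be taken under the integral sign. Write $a=D_xF$ and $b=D^2_{x,y}F$. Then
$$\big|D_y\big(|u_x|\psi_k(D_xF)\big)\big|\le|u_x|\,|\psi_k(a+b)-\psi_k(a)|+|D_yu_x|\,|\psi_k(a+b)| .$$
The sum over $k$ is at most $\ell\big(|u_x||b|+|D_yu_x||a+b|\big)$. Now integrate over $x$. The proof for $G$ is the same. ∎

## 3. Stein's equation with a random weight

Let $U$ be uniform on $[-1,1]$. For $v\in\mathbb R$ and $\rho>0$, let
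$$h_{v,\rho}(w)=P(w+\rho U>v).$$
This function rises linearly from $0$ to $1$ on $[v-\rho,v+\rho]$. Put
$$q_{v,\rho}(w,a)=\int_0^a\big(h_{v,\rho}(w+s)-h_{v,\rho}(w)\big)ds,\qquad Q_{v,\rho}=\int|u_x|\,q_{v,\rho}(F,D_xF)\,dx .$$
Directly from the definition,
$$0\le q_{v,\rho}(w,a)\le|a|\Big(1\wedge\frac{|a|}{4\rho}\Big)\mathbf 1\big(|w-v|\le\rho+|a|\big). \tag{13}$$

**Lemma 3.** *For bounded $Y\in\mathbb D$, $z\in\mathbb R$ and $\rho>0$,*
$$\big|E\big[Y\big(h_{z,\rho}(F)-\bar\Phi(z)\big)\big]\big|\le I(Y,\rho)+2\sup_vE\big[|Y|Q_{v,\rho}\big]+E\int|u_x\,D_xY|\,dx+\frac{\rho^2}3E|Y|,$$
*where*
$$I(Y,\rho)=\min\Big\{E|Y(1-G)|,\ \ 2\sup_v\big|E[Y(1-G)h_{v,\rho}(F)]\big|\Big\}.$$

*Proof.* Let $f$ be the bounded solution of $f'(w)-wf(w)=\mathbf 1(w\le z)-\Phi(z)$. By [CGS, Lemmas 2.2 and 2.3], $|f|\le1$, $|f'|\le1$, and $wf(w)$ increases continuously from $\Phi(z)-1$ to $\Phi(z)$. This monotonicity is also the key property used in [SZ, LRPY].

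Hence $wf(w)+\bar\Phi(z)$ is the distribution function of a probability measure $\mu_z$. With $\nu_z=\mu_z-\delta_z$, the Stein equation reads
$$f'(w)=\int\mathbf 1(w>v)\,\nu_z(dv),\qquad|\nu_z|(\mathbb R)\le2 .$$
Put $g(w)=Ef(w+\rho U)$. Then $|g|\le1$, $|g'|\le1$, and $g'=\int h_{v,\rho}\,\nu_z(dv)$. Averaging the Stein equation at $w+\rho U$ gives
$$\bar\Phi(z)-h_{z,\rho}(w)=g'(w)-wg(w)-\rho\,E\big[U\big(f(w+\rho U)-f(w)\big)\big].$$
The last term is at most $\rho^2/3$ in absolute value.

Next, $Yg(F)\in\mathbb D$, and
$$D_x\big(Yg(F)\big)=Yg'(F)D_xF+Y\int q_{v,\rho}(F,D_xF)\,\nu_z(dv)+g(F+D_xF)\,D_xY .$$
Therefore (1) yields
$$\begin{aligned}E\big[Y(g'(F)-Fg(F))\big]={}&E[Y(1-G)g'(F)]-\int E\Big[Y\int u_x\,q_{v,\rho}(F,D_xF)\,dx\Big]\nu_z(dv)\\&-E\int u_x\,g(F+D_xF)\,D_xY\,dx .\end{aligned}$$
Fubini's theorem applies because $E\int|u_xD_xF|\,dx<\infty$. The three terms on the right are bounded in absolute value by the first three terms in the lemma. ∎

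In Sections 4 and 5 we put
$$\varepsilon=\tfrac12d_K(F)\le\tfrac12 .$$
When bounding $d_K(F)$ we may assume $\varepsilon>0$. Smoothing at a scale proportional to the unknown distance is the recursive device used by Chen, Röllin and Xia [CRX], who credit it to Raič and to Chen and Röllin.

Comparison with the normal law gives, for $t\ge0$,
$$P(|F-v|\le t)\le0.8\,t+4\varepsilon. \tag{14}$$
Also $h_{z+\varepsilon,\varepsilon}\le\mathbf 1_{(z,\infty)}\le h_{z-\varepsilon,\varepsilon}$. So Lemma 3 with $Y=1$ gives
$$d_K(F)\le\frac{\varepsilon}{\sqrt{2\pi}}+\frac{\varepsilon^2}3+I(1,\varepsilon)+2\sup_vEQ_{v,\varepsilon}.$$
The first two terms sum to at most $(\frac15+\frac1{12})d_K(F)\le\frac27d_K(F)$. Hence
$$d_K(F)\le1.4\,I(1,\varepsilon)+2.8\sup_vEQ_{v,\varepsilon}. \tag{15}$$

## 4. Proofs of Theorem B and Corollary C

### Proof of Theorem B

Fix $v$ and let $T=(|F-v|-\varepsilon)_+$. By (14),
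$$P(T<t)\le0.8\,t+4.8\,\varepsilon. \tag{16}$$
For $t\ge0$ put
$$\theta_t(a)=\int_0^{|a|}\mathbf 1(s>t)\Big(1\wedge\frac s{2\varepsilon}\Big)ds .$$
This function is 1-Lipschitz in $a$, vanishes at $a=0$, and is nonincreasing in $t$. Moreover $q_{v,\varepsilon}(F,a)\le\theta_T(a)$.

Let $m\ge0$ be the least integer with $2^{-m-2}\le4\varepsilon$. Set $t_k=2^{-k-2}$ for $0\le k\le m$, and $t_{m+1}=0$. Let $T'$ be the largest $t_k$ not exceeding $T$, and let $\pi_k=P(T'=t_k)$. Then $Q_{v,\varepsilon}\le\sum_k\mathbf 1(T'=t_k)R(\theta_{t_k})$. By Hölder's inequality,
$$EQ_{v,\varepsilon}\le\sum_k\pi_k\,ER(\theta_{t_k})+V_p\sum_k\pi_k^{1/p'}. \tag{17}$$

*The first sum.* It equals $ER(\bar\theta)$, where
$$\bar\theta(a)=\int_0^{|a|}P(T'<s)\,\frac s{s_*}\,ds,\qquad s_*=s\vee2\varepsilon .$$
Suppose $s\le1/4$ and $T'<s$. Then either $T'=0$ and $T<4\varepsilon$, or $T<2T'<2s$. In both cases $T<2s_*$, so (16) gives $P(T'<s)\le4s_*$.

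Thus the integrand is at most $1\wedge4s$, and this is trivially true for $s>1/4$ as well. It follows that $\bar\theta\le2\Theta$. The first sum is therefore at most $2\beta$.

*The second sum.* For $1\le k\le m$ we have $t_k>2\varepsilon$, so $\pi_{k+1}\le P(T<t_k)\le3.2\,t_k\le2^{-k}$. Hence
$$\sum_k\pi_k^{1/p'}\le1+\frac1{1-2^{-1/p'}}\le\Big(\frac12+\frac1{2-\sqrt2}\Big)p'\le2.21\,p' .$$
Here we used $p'\ge2$ and the concavity of $x\mapsto1-2^{-x}$ on $[0,\frac12]$.

Inserting these estimates into (17) and (15) proves the theorem. ∎

### Proof of Corollary C

Take the canonical integrand, and write $\|\Gamma\|_p$ for the norm in $L^p(P\otimes\lambda)$. Since $EG=1$, Lemma 2 and (12) show that both $E|1-G|$ and $V_p$ are at most $2^{2/p-1}\|\Gamma\|_p$. So Theorem B gives
$$d_K(F)\le6.9\,p'\,2^{2/p-1}\|\Gamma\|_p+5.6\,\beta. \tag{18}$$

For $p=2$ we argue as in [LPS]. By (10), Jensen's inequality and the Cauchy–Schwarz inequality,
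$$E\int\Big(\int|u_x||D^2_{x,y}F|\,dx\Big)^2dy\le E\int\Big(\int|D_xF(\eta')||D^2_{x,y}F(\eta)|\,dx\Big)^2dy\le\frac{\gamma_1^2}4 .$$
The same argument with $\eta''$ bounds the $L^2$ norms of the other two parts of $\Gamma$ by $\gamma_1/4$ and $\gamma_2/2$. Thus $\|\Gamma\|_2\le\frac34\gamma_1+\frac12\gamma_2$.

For general $r$, (10) gives $\|u_x\|_r\le a_r(x)$ and $\|D_yu_x\|_r\le\frac12b_r(x,y)$. By the inequalities of Minkowski and Hölder,
$$E\int|u_x|^rdx\le A_r,\qquad\|\Gamma\|_{r/2}\le\tfrac32B_r^{2/r}. \tag{19}$$
Since $\Theta(t)\le|t|^{q-1}$, Hölder's inequality gives $\beta\le A_q$. The Cauchy–Schwarz inequality gives $\beta\le A_4^{1/2}$. Now (18) with $p=2$ yields (8), and (18) with $p=r/2$ yields (9).

Finally let $3\le r\le4$ and $p=r/2$. We may assume $A_r\le1$. Then $u$ has norm at most $1$ in both $L^2(P\otimes\lambda)$ and $L^r(P\otimes\lambda)$. Since $p'\in[2,r]$, interpolation gives $\|u\|_{p'}\le1$. Hence $\beta\le\|u\|_{p'}\|(DF)^2\|_p\le A_r^{2/r}$. ∎

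## 5. Proof of Theorem A

For $2<r\le3$ we have $\varphi(t)\le|t|^r$. So (19) gives $\Lambda\le2(A_r+B_r)$ for the canonical integrand, and it suffices to prove (6). In this section $C$ denotes absolute constants.

We may assume $\Lambda<\infty$, and $\Lambda>0$ because $EG=1$. Bounding each factor of a product by the larger one gives
$$\beta\le\Lambda,\qquad E\int|u_x|(1\wedge\Gamma_x)\,dx\le\Lambda,\qquad E\int\big(\Gamma_x\wedge\Gamma_x^{3/2}\big)dx\le\Lambda. \tag{20}$$

The loss in Theorem B comes from estimating fluctuations in absolute value. Here we show instead that they are almost uncorrelated with functions of $F$, by using them as weights in Lemma 3. A second integration by parts of this kind is used on Wiener space in [NP]. The additional difficulty here is to treat all scales at once without losing a logarithm.

In Steps 1–4 we bound $d_K(F)=2\varepsilon$. For this we may assume $\Lambda\le\varepsilon\le\frac12$.

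### Step 1: splitting the increments by size

Let $\rho_k=2^k\varepsilon$ for $k\ge0$, and let $m$ be the least integer with $\rho_m\ge1$. Then $\rho_m<2$ and $m\le1+\log_2(1/\Lambda)$. With $\chi(t)=1\wedge(2-|t|)_+$, define
$$\zeta_0(a)=\chi(a/\rho_0),\qquad\zeta_k(a)=\chi(a/\rho_k)-\chi(a/\rho_{k-1})\quad(1\le k\le m).$$
These functions have the following properties.

- They are nonnegative. Their sum is at most $1$, and equals $1$ on $[-1,1]$.
- $\zeta_k$ vanishes for $|a|\ge2\rho_k$. If $k\ge1$, it also vanishes for $|a|\le\rho_k/2$.
- $\sum_k|a\,\zeta_k'(a)|\le4$ almost everywhere.

Put
$$\psi_k(a)=\zeta_k(a)\,|a|\Big(1\wedge\frac{|a|}\varepsilon\Big),\qquad R_k=R(\psi_k),\qquad R_\infty=\int|u_x\,D_xF|\,\mathbf 1(|D_xF|\ge1)\,dx .$$
Then $\sum_k|\psi_k'|\le6$ a.e. Since $|a|<4$ on the support of $\zeta_k$, we also have
$$\rho_k\psi_k(a)\le2a^2\zeta_k(a)\le8\Theta(a)\zeta_k(a).$$
Therefore
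$$\sum_{k=0}^m\rho_k\,ER_k\le8\beta,\qquad ER_\infty\le\beta. \tag{21}$$

For $0\le j,k\le m$ we have
$$\zeta_k(a)|a|\Big(1\wedge\frac{|a|}{4\rho_j}\Big)\le\frac{\rho_k}{\rho_{j\vee k}}\,\psi_k(a).$$
For $k\ge1$ this holds because $\psi_k(a)=\zeta_k(a)|a|$, and $|a|\le2\rho_k$ on the support. For $k=0$ it holds because $|a|/(4\varepsilon)\le1\wedge(|a|/\varepsilon)$ on the support. Combining this with (13) gives
$$Q_{v,\rho_j}\le R_\infty+\sum_{k=0}^m\frac{\rho_k}{\rho_{j\vee k}}\,\mathbf 1\big(|F-v|\le3\rho_{j\vee k}\big)R_k. \tag{22}$$

Define centred variables $X_k$, and the sum $S$ of their absolute values, by
$$X_{-1}=G-1,\qquad X_k=R_k-ER_k\quad(0\le k\le m),\qquad S=\sum_{k=-1}^m|X_k| .$$
By Lemma 2,
$$|D_yS|\le\sum_{k=-1}^m|D_yX_k|\le7\,\Gamma_y. \tag{23}$$

Let $W_{v,j}$ be the sum over $k$ in (22), with each $R_k$ replaced by $ER_k$. By (14), $P(|F-v|\le3\rho)\le6.4\rho$ whenever $\rho\ge\varepsilon$. Together with (21), this gives
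$$Q_{v,\rho_j}\le R_\infty+S+W_{v,j},\qquad\|W_{v,j}\|_2\le\sum_{k=0}^m\rho_kER_k\sqrt{\frac{6.4}{\rho_{j\vee k}}}\le\frac{21\beta}{\sqrt{\rho_j}}. \tag{24}$$

### Step 2: the size of the fluctuations

We claim that
$$ES\le C\Lambda^{1/2},\qquad E\,\Theta(S)\le C\Lambda,\qquad\varepsilon^2\le C\Lambda. \tag{25}$$

For $0<\tau\le1$ and $t\ge0$ we have
$$t\le\tau+\tau\,\Theta(t/\tau),\qquad\Theta(7t/\tau)\le49\,\tau^{-3/2}\big(t\wedge t^{3/2}\big).$$
Apply Lemma 1 to $X_k/\tau$ and use (23) and (20). This gives $E|X_k|\le\tau+196\,\tau^{-1/2}\Lambda$. With $\tau=\Lambda^{2/3}$ we obtain
$$ES\le197\,(m+2)\,\Lambda^{2/3}\le C\Lambda^{1/2}.$$

Next, $\Theta(s+t)\le4\Theta(s)+4\Theta(t)$. So Lemma 1 applied to $S$ gives
$$E\,\Theta(S)\le4(ES)^2+16\,E\int\Theta(7\Gamma_y)\,dy\le C\Lambda .$$

Finally, (15), (24) and $\beta\le\Lambda\le\varepsilon$ give
$$\varepsilon\le C\big(ES+\beta+\beta\varepsilon^{-1/2}\big)\le C\Lambda^{1/2}.$$
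This proves (25).

### Step 3: decorrelation

Set $\rho_{-1}:=\rho_0$, and let
$$\Delta_k=\sup_z\big|E[X_k\,h_{z,\rho_k}(F)]\big|\qquad(-1\le k\le m).$$
We claim that
$$\sum_{k=-1}^m\Delta_k\le C\Lambda. \tag{26}$$

Put $Y_k=X_k/(1\vee S)$. The map $x\mapsto x/(1\vee\|x\|)$ is 2-Lipschitz in any normed space. Using this in $\ell^1$, together with (23), we have
$$\sum_k|Y_k|=1\wedge S,\qquad\sum_k|X_k-Y_k|\le\Theta(S),\qquad\sum_k|D_yY_k|\le14\,(1\wedge\Gamma_y). \tag{27}$$
By (20), each $Y_k$ is a bounded element of $\mathbb D$. Also $\|Y_k\|_2^2\le E\,\Theta(S)\le C\Lambda$.

Since $EX_k=0$, we may subtract $\bar\Phi(z)$ from $h_{z,\rho_k}(F)$ in the definition of $\Delta_k$. We then replace $X_k$ by $Y_k$ and apply Lemma 3. Using $|1-G|\le S$ and (24), we obtain
$$\begin{aligned}\Delta_k\le{}&E|X_k-Y_k|+3E\big[|Y_k|S\big]+2E\big[|Y_k|R_\infty\big]+E\int|u_x\,D_xY_k|\,dx\\&+\frac{42\beta}{\sqrt{\rho_k}}\,\|Y_k\|_2+\frac{\rho_k^2}3E|Y_k| .\end{aligned}$$
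Now sum over $k$.

- By (27), (21) and (20), the first four terms contribute at most $4E\,\Theta(S)+2\beta+14\Lambda\le C\Lambda$.
- We have $\sum_k\rho_k^{-1/2}\le5\varepsilon^{-1/2}\le5\Lambda^{-1/2}$. So the fifth term contributes at most $C\beta$.
- For $k\ge0$ we have $\rho_k\le2$ and $E|Y_k|\le2ER_k$. So the last term contributes at most $\varepsilon^2+2\sum_{k\ge0}\rho_kER_k$. By (25) and (21), this is at most $C\Lambda$.

This proves (26).

### Step 4: the Kolmogorov bound

By definition, $I(1,\varepsilon)\le2\Delta_{-1}$. Fix $v$, and for $0\le k\le m$ let $e_k=h_{v-4\rho_k,\rho_k}-h_{v+4\rho_k,\rho_k}$. Then
$$\mathbf 1(|w-v|\le3\rho_k)\le e_k(w)\le\mathbf 1(|w-v|\le5\rho_k).$$
In particular $Ee_k(F)\le8\rho_k$, by (14). From (22) with $j=0$ we get
$$EQ_{v,\varepsilon}\le\beta+\sum_{k=0}^m\Big(Ee_k(F)\,ER_k+E[e_k(F)X_k]\Big)\le65\beta+2\sum_{k=0}^m\Delta_k .$$
Together with (15) and (26), this gives $d_K(F)\le C\Lambda$.

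### Step 5: the Wasserstein bound

Let $f$ solve the Stein equation for a 1-Lipschitz test function. By [CGS, Lemma 2.4], $|f|\le2$, $|f'|\le1$ and $|f''|\le2$. By (1) and Taylor's formula,
$$\big|E[f'(F)-Ff(F)]\big|\le\big|\operatorname{Cov}(G,f'(F))\big|+2\beta .$$

Let $G_K$ be $G$ clipped to $[-K,K]$. Then $|D_xG_K|\le2K\wedge\Gamma_x$, so $G_K\in\mathbb D$ by (20). By (11) and the inequality $s^2(1\wedge t)\le\varphi(s)+\varphi(t)$,
$$\big|\operatorname{Cov}(G_K,f'(F))\big|\le2E\int\Gamma_x(\eta)\big(1\wedge|D_xF(\eta')|\big)dx\le2\Lambda .$$
Letting $K\to\infty$ gives $d_W(F)\le4\Lambda$. This completes the proof of Theorem A. ∎

## 6. Examples and sharpness

In this section $u$ is canonical.

### 6.1 The order of (7) is sharp

Let $X$ be a standardized Poisson$(n)$ variable. For $F=X$ we have $A_3+B_3=n^{-1/2}$, and $X$ has an atom of that order. This settles $r=3$.

For $2<r<3$ let $\theta=n^{1-r/2}$, and let $N$ be an independent Poisson$(\theta)$ variable. Take $F=(X+N-\theta)/\sqrt{1+\theta}$. Then $B_r=0$ and $A_r\le2\theta$. On the other hand,
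$$\begin{aligned}P(F\le0)&=(1-\theta)\Phi(\theta)+\theta\,\Phi(\theta-1)+O(\theta^2+n^{-1/2})\\&=\tfrac12+\theta\Big(\tfrac1{\sqrt{2\pi}}-\tfrac12+\Phi(-1)\Big)+o(\theta).\end{aligned}$$
The coefficient of $\theta$ exceeds $0.05$. So $d_K(F)$ has exact order $n^{1-r/2}$.

### 6.2 Theorem A beats the earlier bounds by a power of $n$

Fix $3<\alpha<4$. Let $\nu$ be a symmetric law of variance one with $\nu(|t|>s)\sim cs^{-\alpha}$, where $c>0$. Take $\mathbb X=\{1,\dots,n\}\times\{1,2\}\times\mathbb R$, with counting measure on the first two factors and $\nu$ on the third. Put
$$S_{ij}=\int t\,\eta(\{(i,j)\}\times dt),\qquad F=n^{-1/2}\sum_{i=1}^nS_{i1}S_{i2}.$$
Then $D_{(i,j,t)}F=t\,S_{i,3-j}/\sqrt n$. Up to symmetry, the only nonzero second differences are $D^2_{(i,1,t),(i,2,s)}F=ts/\sqrt n$. Hence $A_3+B_3=O(n^{-1/2})$, and (7) gives the rate $n^{-1/2}$.

Since $F$ lies in the second chaos, $u=DF/2$ and $G=\frac1{2n}\sum_{i,j}S_{ij}^2$. The $S_{ij}^2$ are i.i.d., and $P(S_{ij}^2>s)\ge c's^{-\alpha/2}$ for large $s$. Let $Z_{ij}$ be $S_{ij}^2$ minus an independent copy. Symmetrization and Lévy's inequality give
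$$E|1-G|\ge\frac1{4n}E\Big|\sum_{i,j}Z_{ij}\Big|\ge\frac1{8n}E\max_{i,j}|Z_{ij}|\ge c''n^{2/\alpha-1}\gg n^{-1/2}.$$
So (2), (3), and the first-order bounds of [S] and [LRPY] miss the rate $n^{-1/2}$ even when evaluated exactly.

The Kolmogorov bounds (4) and (5) miss it too. Indeed $A_r=\infty$ for $r\ge\alpha$, while $A_r^{2/r}\ge n^{2/\alpha-1}$ for $r<\alpha$.

### 6.3 The term $V_p$ cannot be dropped

In view of Corollary C, one might hope that the right side of (2) also controls $d_K$, or that the last term of (3) is redundant. Both statements are false.

**Proposition D.** *For every $0<\tau<1$ there is a centred $F\in\mathbb D$, on a two-point space, such that*
$$d_K(F)\ge\frac{\tau}{100},\qquad E|1-G|+E\int(1+|F|)\,|u_x|(D_xF)^2dx\le C\tau^2,$$
*where $C$ is an absolute constant.*

*Proof.* Give the points $1$ and $2$ the masses $n$ and $k$, and let $N_1,N_2$ be the corresponding counts. Then $L=L_1+L_2$, where
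$$L_1g(N_1)=n\big(g(N_1+1)-g(N_1)\big)+N_1\big(g(N_1-1)-g(N_1)\big),$$
and $L_2$ is defined likewise with $k$ and $N_2$. Put
$$X=\frac{N_1-n}{\sqrt n},\quad\xi=(-1)^{N_2},\quad M=(X\vee\tau)\wedge2\tau,\quad J=\sqrt n\,D_1M,\quad b=\frac J{2M}.$$
By the central limit theorem we can fix $n\ge\tau^{-4}$ such that
$$P(0\le X\le2\tau)\le\tau,\qquad P(\tau\le X\le2\tau)\ge\tau/20 .$$
Note that $0\le J\le\mathbf 1(0\le X\le2\tau)$. Define
$$\Psi=X+b\,\frac{N_2-k}k+\frac{\xi M}{4k},\qquad F=-L\Psi .$$
Then $F$ is centred and $u=D\Psi$. Since $L_2\xi=-2(k+N_2)\xi$,
$$F=X+\xi M+\frac{N_2-k}k\Big(b-L_1b+\frac{\xi M}2\Big)-\frac{\xi\,L_1M}{4k}.$$

Let $k\to\infty$, and write $o(1)$ for terms that tend to zero in every $L^p$ with $p<\infty$. We have
$$F=X+\xi M+o(1),\qquad D_1F=\frac{1+\xi J}{\sqrt n}+o(1),\qquad D_2F=-2\xi M+o(1),$$
$$u_1=n^{-1/2}+o(1),\qquad ku_2=b-\xi M/2 .$$
Because $2bM=J$, it follows that
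$$G=nu_1D_1F+ku_2D_2F=1+M^2+o(1),$$
$$\int|u_x|(D_xF)^2dx\le4n^{-1/2}+2JM+2M^3+o(1).$$
Since $M\le2\tau$, $EJ\le\tau$, and $|X|\le2$ where $J\ne0$, the upper bound in the proposition holds for large $k$.

Finally, $X+\xi M=0$ on the event $\{\tau\le X\le2\tau,\ \xi=-1\}$. As $k\to\infty$, the probability of this event has a limit of at least $\tau/40$. Hence $\liminf_kP(|F|\le t)\ge\tau/40$ for every $t>0$. This forces $\liminf_kd_K(F)\ge\tau/80$. ∎

### 6.4 Heavy-tailed moving averages

Let $(\mathcal L_s)$ be a two-sided symmetric pure-jump Lévy process whose Lévy measure $\nu$ has density at most $C|z|^{-1-\theta}$, where $0<\theta<2$. Let $g\in L^\theta(\mathbb R)$ satisfy $|g(s)|\le C|s|^{-\alpha}$ for $|s|\ge1$. Put
$$X_t=\int g(t-s)\,d\mathcal L_s,\qquad H_n=\sum_{t=1}^nf(X_t),$$
where $f$, $f'$ and $f''$ are bounded. Assume $\operatorname{Var}H_n\ge cn$ for some $c>0$, and let $F_n$ be the standardization of $H_n$.

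For such sums, Basse-O'Connor, Podolskij and Thäle [BPT] obtained the rate $n^{-1/2}$ in Wasserstein distance when $\alpha\theta>3$. In Kolmogorov distance they obtained it only when $\alpha\theta>4$. Corollary C closes this gap.

**Corollary E.** *If $\alpha\theta>3$, then $d_K(F_n)=O(n^{-1/2})$.*

*Proof.* Let $\eta$ be the jump measure of $\mathcal L$, which has intensity $\nu(dz)\,ds$. For $x=(z,s)$ we have $D_xX_t=z\,g(t-s)$. Put $e_t(x)=1\wedge|z\,g(t-s)|$. Then
$$|D_xF_n|\le\frac C{\sqrt n}\sum_{t=1}^ne_t(x),\qquad|D^2_{x,y}F_n|\le\frac C{\sqrt n}\sum_{t=1}^ne_t(x)e_t(y).$$

Let $w_{t-j}$ be the integral of $e_t^2$ over the strip $\{j\le s<j+1\}$. Since $\int(1\wedge|za|)^2\,\nu(dz)\le C|a|^\theta$, we have $w_k\le C(1+|k|)^{-\alpha\theta}$. Hence $\sum_kw_k^{1/3}<\infty$.

Apply the Minkowski and Cauchy–Schwarz inequalities on each strip, using $e_t^3\le e_t^2$. This gives
$$\int\Big(\sum_{t=1}^ne_t\Big)^3dx\le\sum_j\Big(\sum_{t=1}^nw_{t-j}^{1/3}\Big)^3\le Cn,\qquad\sum_{t'}\int e_te_{t'}\,dx\le\Big(\sum_kw_k^{1/2}\Big)^2\le C .$$
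Thus $F_n\in\mathbb D$ and $A_3\le Cn^{-1/2}$. The inner integral in $B_4$ is at most $Cn^{-1}\sum_te_t(y)$, so $B_4\le C/n$. Now apply (9) with $r=4$ and $q=3$. ∎
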